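\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title[An elementary characterization of flexibility on the sphere]{On an elementary proof of the characterization of graphs with motions on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallet, Grasegger, Legersk\'y, and Schicho proved that a connected graph can be given flexible edge lengths on the sphere precisely when it has a NAP-coloring. Their argument takes place in a moduli space of stable curves. We give a short proof that uses only linear algebra in~$\C^3$, convergent subsequences, and the fact that an infinite complex algebraic set is unbounded. We fix an edge and let a vertex escape to infinity. The vertices that stay finite and become orthogonal to the direction of escape are pairwise non-adjacent and separate the graph.
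\end{abstract}

\maketitle

\section{Introduction}

A graph drawn on the unit sphere is a model of a spherical mechanism, with a joint at each vertex and a bar along each edge. Even when the graph is rigid for general lengths of the bars, special lengths may allow it to move. In this paper we are concerned with the question of which graphs have such special lengths. Graphs are finite and simple throughout. Adjacent vertices must be neither equal nor antipodal on the sphere, no such restriction is put on the other pairs, and coordinates may be complex.

In the plane, the question was answered by Grasegger, Legersk\'y, and Schicho~\cite{GLS} by means of valuations and of edge colorings called NAC-colorings. On the sphere, the answer is due to Gallet, Grasegger, Legersk\'y, and Schicho \cite[Theorem~3.14]{GGLS}. It involves the red-blue edge colorings with \emph{no alternating path}, or \emph{NAP-colorings}. We give a new proof of their result (see Theorem~\ref{theorem:main}):

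\smallskip
\textbf{Theorem.} For a connected graph, the existence of a flexible assignment of spherical edge lengths is equivalent to the existence of a NAP-coloring.

\smallskip
The difficulty lies in producing a coloring from a motion. In~\cite{GGLS} this is done as follows. Building on~\cite{GGS}, each vertex is lifted to two points on a conic, and distances become cross-ratios. Realizations are then placed in the moduli space of stable rational curves with $2|V|$ marked points, which is compared with a Cayley--Menger variety in order to reach its boundary. Finally, the coloring is extracted from the description of the boundary divisors by Knudsen~\cite{Knudsen} and Keel~\cite{Keel}. We are not aware of another proof in the literature. Clinch, Garamv\"olgyi, Haslegrave, Huynh, Legersk\'y, and Nixon \cite[Section~4]{CGHHLN} observed that NAP-colorings correspond to \emph{stable cuts}, namely separating sets of pairwise non-adjacent vertices. They also proved combinatorially that generically flexible graphs have stable cuts, but that argument does not apply to special edge lengths.

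Our proof works directly with the coordinates of the vertices. Once an edge is fixed, the realizations with given flexible lengths form an infinite algebraic set, so some vertex can escape to infinity. Its limit direction~$n$ satisfies $\ip{n}{n}=0$. We sort the vertices according to whether their limit is parallel to~$n$, orthogonal but not parallel to~$n$, or not orthogonal to~$n$. Any two points of the sphere orthogonal to~$n$ have scalar product~$\pm 1$, which is the value that edges are forbidden to have. Hence the middle class contains no edge, and it turns out to be a stable cut. The only input from algebraic geometry is Hilbert's Nullstellensatz.

The closest precedent for this method is the paper~\cite{Zerosum} on flexible polyhedra in~$\R^3$, by the authors of~\cite{GGLS}. There, one fixes a triangle, passes to a point at infinity in the M\"obius quadric, sorts the vertices into three classes, and uses that distances degenerate on a tangent hyperplane. We borrow this pattern. Our contribution is to notice that on the sphere, with the classes above, it gives the whole characterization with no auxiliary space. The passage between colorings and cuts is the one of~\cite{CGHHLN}, and the construction of a motion from a cut is the one of~\cite{GGLS}; we include both with proofs. The classification of the motions of~$K_{3,3}$, which is a separate result of~\cite{GGLS}, is not treated here; see~\cite{KO} for a self-contained study of complete bipartite graphs.

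\smallskip
\textbf{Structure of the paper.}
Section~\ref{realizations} fixes the terminology and collects three standard facts. Section~\ref{limits} obtains stable cuts from limits of realizations and proves the theorem. Section~\ref{pairs}, which is not needed for the theorem, determines by the same method which pairs of vertices can move with respect to each other.

\section{Realizations on the complex sphere}
\label{realizations}

In this section we recall the setting of~\cite{GGLS} and prepare our tools; none of them is new. For $x,y \in \C^3$ we use the \emph{bilinear} form $\ip{x}{y} := x_1y_1+x_2y_2+x_3y_3$, and orthogonality always refers to this form. The usual Hermitian norm is denoted by~$\|x\|$. The complex sphere is
\[
 S^2_{\C} := \bigl\{ x \in \C^3 \,\colon\, \ip{x}{x} = 1 \bigr\} \,.
\]
The group $\SO_3(\C)$ of complex orthogonal matrices of determinant~$1$ acts on it, and we call its elements \emph{rotations}. The \emph{spherical distance} of $x,y \in S^2_{\C}$ is $\bigl(1-\ip{x}{y}\bigr)/2$.

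\begin{definition}
Let $G=(V,E)$ be a graph. A \emph{realization} of~$G$ is a map $\rho \colon V \longrightarrow S^2_{\C}$, and an \emph{assignment} of edge lengths is a map $\lambda \colon E \longrightarrow \C \setminus \{0,1\}$. For an edge $\{u,v\}$ we write $c_{uv} := 1-2\lambda(\{u,v\})$, so that
\begin{equation}
\label{equation:nondegenerate}
 c_{uv}^2 \neq 1 \,.
\end{equation}
The realization~$\rho$ is \emph{compatible} with~$\lambda$ if $\ip{\rho(u)}{\rho(v)} = c_{uv}$ for all $\{u,v\} \in E$. The assignment~$\lambda$ is \emph{flexible} if the compatible realizations form infinitely many orbits under~$\SO_3(\C)$.
\end{definition}

The first fact allows us to fix an edge.

\begin{lemma}
\label{lemma:pin}
Let $x,y \in S^2_{\C}$, let $c = \ip{x}{y}$, and suppose that $s^2 = 1-c^2 \neq 0$. Then some rotation sends $x$ to $(1,0,0)$ and $y$ to $(c,s,0)$.
\end{lemma}
\begin{proof}
The vectors $x$ and $y' := (y-cx)/s$ are orthonormal, and $y = cx+sy'$. Take the matrix with rows $x$, $y'$, and $x \times y'$.
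\end{proof}

The second fact is the geometric reason behind the theorem.

\begin{lemma}
\label{lemma:isotropic}
Let $n \in \C^3$ be nonzero with $\ip{n}{n}=0$, and let $x,y$ be orthogonal to~$n$. Then $\ip{x}{y}^2 = \ip{x}{x}\ip{y}{y}$. Moreover, $\ip{x}{x} \neq 0$ unless $x \in \C n$.
\end{lemma}
\begin{proof}
The plane~$n^{\perp}$ contains~$n$, so it has a basis $(e,n)$. We have $\ip{e}{e} \neq 0$, since otherwise this plane would lie in its own orthogonal complement, which is a line. Writing $x = \alpha e + \beta n$ and $y = \alpha' e + \beta' n$, we get $\ip{x}{y} = \alpha\alpha'\ip{e}{e}$, and both claims follow.
\end{proof}

The third is a textbook fact. For completeness we prove it, by the countability argument of Amitsur~\cite{Amitsur}. We use the Nullstellensatz in this form: if a polynomial has no zero on an algebraic set $X \subseteq \C^N$, then its reciprocal is a polynomial function on~$X$.

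\begin{lemma}
\label{lemma:unbounded}
A polynomial~$f$ that is bounded on an algebraic set $X \subseteq \C^N$ takes finitely many values on~$X$. In particular, if $X$ is infinite, then it is unbounded.
\end{lemma}
\begin{proof}
For all $t \in \C$ with $|t|$ large, $1/(f-t)$ is a polynomial function on~$X$. There are uncountably many such~$t$, while the polynomial functions are spanned by countably many monomials. Hence on~$X$ there is a nontrivial linear relation $\sum_{j=1}^m \alpha_j/(f-t_j) = 0$ with distinct~$t_j$. So the values of~$f$ are among the finitely many zeros of the nonzero rational function $\sum_j \alpha_j/(z-t_j)$. For the second claim, apply the first to each coordinate.
\end{proof}

\section{Limits and NAP-colorings}
\label{limits}

Here we prove the theorem. We begin by translating colorings into cuts, and then show how a cut arises when a vertex goes to infinity.

\begin{definition}
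A coloring of the edges of a graph in red and blue is a \emph{NAP-coloring} if both colors occur, every triangle is monochromatic, and no path with three edges is colored red-blue-red or blue-red-blue.
\end{definition}

The last two conditions say exactly that no edge has both of its endpoints incident to both colors. Indeed, if $\{u,v\}$ is such an edge, then $u$ and~$v$ each lie on an edge of the opposite color, and the three edges form a forbidden path or triangle. Conversely, every forbidden path or triangle contains such an edge.

\begin{definition}
Let $V = A \sqcup S \sqcup B$ be a partition of the vertices of a graph. We say that $S$ is a \emph{stable cut} with \emph{sides} $A$ and~$B$ if $A$ and~$B$ are nonempty, no edge joins $A$ to~$B$, and no edge has both endpoints in~$S$.
\end{definition}

\begin{lemma}[see {\cite[Section~4]{CGHHLN}}]
\label{lemma:cut}
A connected graph has a NAP-coloring if and only if it has a stable cut.
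\end{lemma}
\begin{proof}
Given a NAP-coloring, let $A$, $B$, and~$S$ consist of the vertices incident to red edges only, to blue edges only, and to both colors, respectively. No edge lies within~$S$ or joins $A$ to~$B$. Every red edge has an endpoint outside~$S$, so $A \neq \emptyset$; likewise $B \neq \emptyset$.

Given a stable cut, every edge meets exactly one of the sides. Color it red if it meets~$A$, and blue if it meets~$B$. Both colors occur because the graph is connected, and only vertices of~$S$ can be incident to both colors.
\end{proof}

We now come to limits. Notice that $\|x\|^2 \geq |\ip{x}{x}| = 1$ for all $x \in S^2_{\C}$.

\begin{definition}
Let $(\rho_k)$ be a sequence of realizations compatible with an assignment~$\lambda$. We say that it has \emph{limit} $(p,h)$ if, for every vertex~$v$,
\[
 \frac{\rho_k(v)}{\|\rho_k(v)\|} \longrightarrow p_v \in \C^3
 \qquad \text{and} \qquad
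 \frac{1}{\|\rho_k(v)\|} \longrightarrow h_v \in [0,1] \,.
\]
\end{definition}

All these quantities are bounded, so every sequence of compatible realizations has a subsequence with a limit. We have $\|p_v\|=1$, and $h_v=0$ means that $\rho_k(v)$ goes to infinity. Dividing the equations for~$\rho_k$ by the appropriate norms and letting $k \to \infty$, we find
\begin{equation}
\label{equation:limit}
 \ip{p_v}{p_v} = h_v^2 \quad \text{for } v \in V,
 \qquad
 \ip{p_u}{p_v} = c_{uv} \, h_u h_v \quad \text{for } \{u,v\} \in E \,.
\end{equation}

\begin{proposition}
\label{proposition:key}
Let $(p,h)$ be a limit, and let $w$ be a vertex with $h_w=0$. Set $n := p_w$ and
\[
 A := \{ v \,\colon\, p_v \in \C n \}, \qquad
 S := \{ v \,\colon\, p_v \in n^{\perp} \setminus \C n \}, \qquad
 B := \{ v \,\colon\, p_v \notin n^{\perp} \} \,.
\]
These sets partition~$V$, and $h$ vanishes on~$A$. No edge joins $A$ to~$B$, and no edge has both endpoints in~$S$.
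\end{proposition}
\begin{proof}
We have $\ip{n}{n} = h_w^2 = 0$, so $\C n \subset n^{\perp}$ and the sets partition~$V$.

Let $v \in A$. Then $p_v$ is a nonzero multiple of~$n$, so $h_v^2 = \ip{p_v}{p_v} = 0$. By~\eqref{equation:limit}, every neighbor~$u$ of~$v$ satisfies $\ip{p_u}{p_v}=0$, and therefore $u \notin B$.

Suppose that $\{u,v\}$ is an edge with $u,v \in S$. By~\eqref{equation:limit} and Lemma~\ref{lemma:isotropic},
\[
 c_{uv}^2 \, h_u^2 h_v^2 = \ip{p_u}{p_v}^2 = \ip{p_u}{p_u} \ip{p_v}{p_v} = h_u^2 h_v^2 \,,
\]
and the right hand side is nonzero. Hence $c_{uv}^2=1$, contradicting~\eqref{equation:nondegenerate}.
\end{proof}

\begin{theorem}
\label{theorem:main}
For a connected graph~$G$, the following are equivalent:
\begin{enumerate}
 \item[(i)] $G$ has a flexible assignment on the sphere;
 \item[(ii)] $G$ has a stable cut;
 \item[(iii)] $G$ has a NAP-coloring.
\end{enumerate}
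\end{theorem}
\begin{proof}
If $G$ is a single vertex, all three conditions fail, since rotations act transitively on~$S^2_{\C}$. So we may assume that $G$ has an edge~$\{a,b\}$. Conditions (ii) and~(iii) are equivalent by Lemma~\ref{lemma:cut}.

Suppose that $\lambda$ is a flexible assignment. Choose~$s$ with $s^2 = 1-c_{ab}^2$, and let $X \subseteq (\C^3)^V$ be the algebraic set of compatible realizations~$\rho$ with
\[
 \rho(a) = (1,0,0), \qquad \rho(b) = (c_{ab},s,0) \,.
\]
By Lemma~\ref{lemma:pin}, the set~$X$ meets every orbit of compatible realizations. Thus it is infinite, and so unbounded by Lemma~\ref{lemma:unbounded}. Hence some sequence in~$X$ has a limit $(p,h)$ with $h_w=0$ for some vertex~$w$. Let $A$, $S$, $B$ be as in Proposition~\ref{proposition:key}; then $w \in A$. The vertices $a$ and~$b$ do not move, so $h_a$ and~$h_b$ are nonzero and neither vertex is in~$A$. Being adjacent, they are not both in~$S$. Therefore $B \neq \emptyset$, and $S$ is a stable cut.

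Conversely, let $S$ be a stable cut with sides $A$ and~$B$. Choose distinct angles $\theta_v \in (0,\pi/2)$ for $v \in A \cup B$, and for $t \in \R$ define
\begin{equation}
\label{equation:motion}
 \rho_t(v) :=
 \begin{cases}
  \bigl( \cos(\theta_v+t), \sin(\theta_v+t), 0 \bigr) & \text{if } v \in A, \\
  (0,0,1) & \text{if } v \in S, \\
  ( \cos\theta_v, \sin\theta_v, 0 ) & \text{if } v \in B.
 \end{cases}
\end{equation}
An edge $\{u,v\}$ either has exactly one endpoint in~$S$, or lies within one side. Accordingly, $\ip{\rho_t(u)}{\rho_t(v)}$ equals $0$ or $\cos(\theta_u-\theta_v)$. These numbers are independent of~$t$ and different from~$\pm 1$, so all the~$\rho_t$ are compatible with one assignment. For $u \in A$ and $v \in B$, the scalar product $\cos(\theta_u-\theta_v+t)$ is invariant under rotations and takes infinitely many values. Hence this assignment is flexible.
\end{proof}

\begin{remark}
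The proof also gives the real version of the theorem \cite[Remark~3.15]{GGLS}. The motion~\eqref{equation:motion} is real. In the other direction, the rotation in Lemma~\ref{lemma:pin} is real when $x$ and~$y$ are. So if there are infinitely many real compatible realizations up to real rotations, then $X$ is infinite, which is all that we used.
\end{remark}

\begin{example}
The two halves of the proof undo each other. Formula~\eqref{equation:motion} gives compatible realizations for complex~$t$ as well. Take $t = ik$ and let $k \to \infty$. The vertices of~$A$ go to infinity in the direction $(1,i,0)$. The pole $(0,0,1)$ is orthogonal to this direction, while $(\cos\theta_v,\sin\theta_v,0)$ is not. Thus Proposition~\ref{proposition:key} returns the partition that we started with.
\end{example}

\section{Flexibility of a prescribed pair of vertices}
\label{pairs}

The argument of \cite[Propositions~3.7 and~3.13]{GGLS} keeps track of a pair of vertices whose distance varies. We conclude by showing that our method retains this information: it suffices to normalize the position of the pair instead of that of an edge.

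\begin{proposition}
Let $u$ and~$w$ be vertices of a connected graph~$G$. There is an assignment whose compatible realizations give infinitely many values for the spherical distance of $u$ and~$w$ if and only if $G$ has a stable cut with $u$ and~$w$ on different sides.
\end{proposition}
\begin{proof}
Given such a cut, use the motion~\eqref{equation:motion}. Given such an assignment, apply Lemma~\ref{lemma:unbounded} to the polynomial $\ip{\rho(u)}{\rho(w)}$ on the set of all compatible realizations. We obtain a sequence~$(\rho_k)$ for which $c_k := \ip{\rho_k(u)}{\rho_k(w)}$ satisfies $1 < |c_k| \to \infty$. By Lemma~\ref{lemma:pin} we may suppose that
\[
 \rho_k(u) = (1,0,0), \qquad \rho_k(w) = (c_k,s_k,0), \qquad s_k^2 = 1-c_k^2 \,.
\]
Pass to a subsequence with a limit $(p,h)$. Then $h_w=0$ and
\[
 |\ip{p_u}{p_w}| = \lim_{k \to \infty} \frac{|c_k|}{\sqrt{|c_k|^2+|1-c_k^2|}} = \frac{1}{\sqrt{2}} \neq 0 \,.
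\]
Hence the partition of Proposition~\ref{proposition:key} has $w \in A$ and $u \in B$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Amitsur}
S.~A. Amitsur, \emph{Algebras over infinite fields}, Proc. Amer. Math. Soc. \textbf{7} (1956), 35--48.

\bibitem{CGHHLN}
K.~Clinch, D.~Garamv\"olgyi, J.~Haslegrave, T.~Huynh, J.~Legersk\'y, and A.~Nixon, \emph{Stable cuts, NAC-colourings and flexible realisations of graphs}, arXiv:2412.16018.

\bibitem{GGLS}
M.~Gallet, G.~Grasegger, J.~Legersk\'y, and J.~Schicho, \emph{On the existence of paradoxical motions of generically rigid graphs on the sphere}, SIAM J. Discrete Math. \textbf{35} (2021), no.~1, 325--361. arXiv:1908.00467.

\bibitem{Zerosum}
M.~Gallet, G.~Grasegger, J.~Legersk\'y, and J.~Schicho, \emph{Zero-sum cycles in flexible polyhedra}, Bull. Lond. Math. Soc. \textbf{54} (2022), no.~1, 112--125. arXiv:2009.14041.

\bibitem{GGS}
M.~Gallet, G.~Grasegger, and J.~Schicho, \emph{Counting realizations of Laman graphs on the sphere}, Electron. J. Combin. \textbf{27} (2020), no.~2. arXiv:1903.01145.

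\bibitem{GLS}
G.~Grasegger, J.~Legersk\'y, and J.~Schicho, \emph{Graphs with flexible labelings}, Discrete Comput. Geom. \textbf{62} (2019), 461--480. arXiv:1708.05298.

\bibitem{Keel}
S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem{Knudsen}
F.~F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II: The stacks $M_{g,n}$}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem{KO}
M.~D. Kovalev and S.~Yu. Orevkov, \emph{Complete bipartite graphs flexible in the plane}, arXiv:2212.11231.

\end{thebibliography}

\end{document}
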